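\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}}
\def\del{\partial}
\def\dd{{\rm d}}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cD{{\cal D}}
\def\cE{{\cal E}}
\def\cL{{\cal L}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\large\bf Spanning trees and RG flows of the
$G_{k_1}\times\dots\times G_{k_N}/G_{k_1+\dots+k_N}$ coset CFTs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We deform the diagonal coset CFT with $N$ factors and arbitrary levels by all of its $(N-1)^2$ invariant parafermion bilinears. The couplings are the edge weights of a bipartite graph. We show that the one-loop $\beta$-function, exact in the couplings, is the covariance of two vertex degrees in a random spanning tree of this graph. When the graph is itself a tree, the action is that of an exact, generally left-right asymmetric, coset CFT. We prove that each such CFT is IR stable, compute the dimensions of the perturbing operators there, and prove that it is the endpoint of an open set of flows from the diagonal coset. For hierarchical levels there are at least $((N-1)!)^2$ such endpoints. We also solve the flow on integrable families with $2N-3$ parameters and find a simple rule for their massless endpoints. For $N=2$ these results reduce to the known flow to $G_{k_1-k_2}\times G_{k_2}/G_{k_1}$.
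\end{abstract}

\tableofcontents

\section{Introduction}

Few renormalization group (RG) flows between conformal field theories (CFTs) can be followed with a Lagrangian from one end to the other. A basic example is
\begin{equation}
\label{old}
\frac{G_{k_1}\times G_{k_2}}{G_{k_1+k_2}}\quad\longrightarrow\quad
\frac{G_{k_1-k_2}\times G_{k_2}}{G_{k_1}}\ ,\qquad k_1>k_2\ .
\end{equation}
It was proposed in \cite{ABL,Zam,Rav}. Sfetsos and Siampos \cite{SS} established it at large levels, using the $\lambda$-deformed action of \cite{Sf,ST}. Their $\beta$-function has since been extended to two loops \cite{HLS}. Here we ask what replaces \eqref{old} for
\begin{equation}
\label{UV}
\frac{G_{k_1}\times\dots\times G_{k_N}}{G_k}\ ,\qquad k=k_1+\dots+k_N\ .
\end{equation}
This theory has $N-1$ parafermion multiplets of each chirality, so the single coupling of \eqref{old} is replaced by $(N-1)^2$ relevant couplings.

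Several of the tools are available. General $\lambda$-deformed actions for products of WZW models were built in \cite{GS}, and general tensorial one-loop formulae are in \cite{SS14,SSS,SV}. Fixed points were classified in \cite{GS} for couplings filling one row and one column. Asymmetric IR CFTs were identified in \cite{GPS} for cyclic couplings, each of which runs independently. Candidate fixed points of current--current flows, built from graphs, were recently conjectured in \cite[sec.~2.4]{GZ}. Integrable coupled models arise from affine Gaudin models \cite{Vic,Lac,BL}, and their one-loop flow is linear in the periods of the twist one-form \cite{DLSS,Der,LW,LLW}. To our knowledge these works do not determine where the fully coupled flows from \eqref{UV} end.

We collect the couplings in an $N\times N$ matrix $m$ with
\begin{equation}
\label{sums}
\sum_j m_{ij}=k_i\ ,\qquad \sum_i m_{ij}=k_j\ ,
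\end{equation}
the CFT \eqref{UV} being the point $m_{ij}=k_ik_j/k$. We view $m_{ij}$ as the weight of an edge joining a row node $i$ to a column node $\bar j$. Our first result is
\begin{equation}
\label{main}
\boxed{\ \frac{\dd m_{ij}}{\dd\ln\mu^2}=\frac{c_G}{2}\,{\rm Cov}\big(\deg i\,,\,\deg\bar j\big)\ }
\end{equation}
where $c_G$ is the adjoint Casimir. The degrees are those of a random spanning tree, chosen with probability proportional to the product of its edge weights.

Our second result concerns the non-negative solutions of \eqref{sums} whose non-zero entries form a spanning tree. Each of them is an exact CFT, with left and right sectors
\begin{equation}
\label{IR}
\prod_{i=1}^N\frac{\prod_j G_{m_{ij}}}{G_{k_i}}\qquad{\rm and}\qquad
\prod_{j=1}^N\frac{\prod_i G_{m_{ij}}}{G_{k_j}}\ ,
\end{equation}
where factors of level zero are omitted. We prove that \emph{every} such CFT is stable in all $(N-1)^2$ directions and is reached from \eqref{UV} by an open set of trajectories. Our third result identifies the trees reached by a class of integrable trajectories. As in \cite{SS}, statements about flows are exact in the couplings and hold to leading order at large levels.

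The paper is arranged as follows. Section \ref{s2} contains the action, its symmetry and a Lax pair. In section \ref{s3} we identify the CFTs \eqref{IR}. In section \ref{s4} we derive \eqref{main} and its main properties. In section \ref{s5} we prove that the flows exist and solve the integrable ones. An identity needed for \eqref{main} is proved in appendix \ref{app}.

\section{The effective action and its integrability}
\label{s2}

Let $G$ be compact and simple. We use the conventions of \cite{SS}, namely $\Tr(t_At_B)=\delta_{AB}$, $[t_A,t_B]=if_{ABC}t_C$ and $f_{ACD}f_{BCD}=c_G\delta_{AB}$. With $S(g)$ the WZW action at level one, define
\begin{equation}
I(g;A_+,A_-)=S(g)+\frac1\pi\int\dd^2\sigma\,\Tr\big(A_-\del_+gg^{-1}-A_+g^{-1}\del_-g+A_-gA_+g^{-1}\big)\ .
\end{equation}
For $A_\pm=\del_\pm a_\pm a_\pm^{-1}$ the Polyakov--Wiegmann identity reads
\begin{equation}
\label{PW}
I(g;A_+,A_-)=S(a_-^{-1}ga_+)-S(a_-^{-1})-S(a_+)\ .
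\end{equation}
Our model has group elements $g_i$ and auxiliary Lie algebra valued fields $A_{i\pm},U_i,V_i$, with action
\begin{equation}
\label{act}
S_m=\sum_ik_i\,I(g_i;A_{i+},A_{i-})+\frac1\pi\int\dd^2\sigma\,
\Tr\Big(\sum_{i,j}m_{ij}U_iV_j-\sum_ik_i\big(U_iA_{i-}+A_{i+}V_i\big)\Big)\ .
\end{equation}
Set ${\bf k}={\rm diag}(k_i)$, $P={\bf k}^{-1}m$ and $P^*={\bf k}^{-1}m^T$. The equations of the auxiliary fields are
\begin{equation}
\label{aux}
\begin{aligned}
&U_i=\del_+g_ig_i^{-1}+g_iA_{i+}g_i^{-1}\ ,&\qquad &A_+=P^*U\ ,\\
&V_i=-g_i^{-1}\del_-g_i+g_i^{-1}A_{i-}g_i\ ,& &A_-=PV\ .
\end{aligned}
\end{equation}
If $m$ is invertible we may eliminate $U$ and $V$, which gives
\begin{equation}
\label{act1}
S_m=\sum_ik_i\,I(g_i;A_{i+},A_{i-})-\frac1\pi\sum_{i,j}({\bf k}m^{-1}{\bf k})_{ij}\int\dd^2\sigma\,\Tr(A_{i+}A_{j-})\ .
\end{equation}
This is the action of \cite{GS}, restricted to \eqref{sums}. We will see in section \ref{s3} that \eqref{sums} makes it invariant under local conjugation of all the $g_i$ by a common element. It is therefore a $\sigma$-model of dimension $(N-1)\dim G$. We prefer the form \eqref{act} because $m$ is singular at many fixed points. For $N=2$, \eqref{act1} is the action of \cite{SS} with
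\begin{equation}
\label{dict}
m_{12}=m_{21}=\frac{k\,s_1s_2(1-\lambda)}{1-(s_1-s_2)^2\lambda}\ ,\qquad s_i=\frac{k_i}{k}\ .
\end{equation}

At $m_{ij}=k_ik_j/k$, eq.~\eqref{aux} makes $A_{i\pm}$ independent of $i$, and \eqref{act} is the gauged WZW action for \eqref{UV}. A shift $\delta m$, with vanishing row and column sums, adds
\begin{equation}
\delta S=-\frac1\pi\sum_{i,j}\delta m_{ij}\int\dd^2\sigma\,\Tr\big(D_+g_ig_i^{-1}\,g_j^{-1}D_-g_j\big)\ .
\end{equation}
This is the general invariant bilinear in the parafermions of \cite{BCH}.

We work in the convex domain $\cD$ of solutions of \eqref{sums} for which $\sum m_{ij}(u_i-v_j)^2>0$, unless all the $u_i$ and $v_j$ are equal. It contains every non-negative $m$ whose graph is connected.

\subsection{The inversion symmetry}

We can instead eliminate $A_{i\pm}$ from \eqref{act}. Using $S(g)+S(g^{-1})=\frac1\pi\int\dd^2\sigma\,\Tr(\del_+g^{-1}\del_-g)$ we get
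\begin{equation}
\label{act2}
S_m=-\sum_ik_i\,I(g_i^{-1};U_i,V_i)+\frac1\pi\sum_{i,j}m_{ij}\int\dd^2\sigma\,\Tr(U_iV_j)\ .
\end{equation}
Comparison with \eqref{act1} shows that the $\sigma$-model is invariant under
\begin{equation}
g_i\mapsto g_i^{-1}\ ,\qquad k_i\mapsto-k_i\ ,\qquad P\mapsto P^{-1}\ .
\end{equation}
For $N=2$ the eigenvalues of $P$ are $1$ and $4s_1s_2\lambda/(1-(s_1-s_2)^2\lambda)$. Inverting the second one gives the fractional linear symmetry of \cite{SS}.

\subsection{Integrability}
\label{s22}

Attach a connection $\mathbb A_\pm(x)$ to each of the $2N$ nodes $x$ by
\begin{equation}
\label{conn}
(\mathbb A_+,\mathbb A_-)(i)=\big(U_i,(PV)_i\big)\ ,\qquad
(\mathbb A_+,\mathbb A_-)(\bar j)=\big((P^*U)_j,V_j\big)\ .
\end{equation}
The equation of $g_i$ is $D_-(D_+g_ig_i^{-1})=\del_+A_{i-}-\del_-A_{i+}-[A_{i+},A_{i-}]$. By \eqref{aux} it says that $\mathbb A(i)$ is flat. Also by \eqref{aux}, $\mathbb A(\bar i)$ is a gauge transform of $\mathbb A(i)$. The equations of motion are thus
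\begin{equation}
\label{eom}
F(x)\equiv\del_+\mathbb A_-(x)-\del_-\mathbb A_+(x)-[\mathbb A_+(x),\mathbb A_-(x)]=0\qquad\text{for all }x\ .
\end{equation}

Choose distinct real numbers $z_i$ and $z_{\bar j}\equiv w_j$, with every $z_i$ smaller than every $w_j$, and let
\begin{equation}
\varphi(z)=\sum_x\frac{\ell_x}{z-z_x}\ ,\qquad \ell_i=k_i\ ,\quad\ell_{\bar j}=-k_j\ .
\end{equation}
There is a zero $\zeta_a$ between any two neighbouring $z_i$ and a zero $\eta_b$ between any two neighbouring $w_j$, with $a,b=1,\dots,N-1$. There are no others, since $\varphi={\cal O}(z^{-2})$. Hence $\varphi=\varphi_+\varphi_-$ with
\begin{equation}
\varphi_+=\frac{\prod_a(z-\zeta_a)}{\prod_i(z-z_i)}=\sum_i\frac{\alpha_i}{z-z_i}\ ,\qquad
\varphi_-=\sum_j\frac{\bar\alpha_j}{w_j-z}\ .
\end{equation}
Interlacing gives $\alpha_i>0$. The residues of $\varphi$ give $\alpha_i\varphi_-(z_i)=k_i$ and $\bar\alpha_j\varphi_+(w_j)=k_j$. It follows that
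\begin{equation}
\label{cauchy}
m_{ij}=\frac{\alpha_i\bar\alpha_j}{w_j-z_i}
\end{equation}
is positive and obeys \eqref{sums}. For these couplings define
\begin{equation}
\label{lax}
\cL_+(z)=\frac1{\varphi_+(z)}\sum_i\frac{\alpha_iU_i}{z-z_i}\ ,\qquad
\cL_-(z)=\frac1{\varphi_-(z)}\sum_j\frac{\bar\alpha_jV_j}{w_j-z}\ .
\end{equation}
Then $\cL_\pm(z_x)=\mathbb A_\pm(x)$. The curvature of $\cL$, multiplied by $\varphi$, vanishes at infinity and has only simple poles, located at the $z_x$. Therefore
\begin{equation}
\varphi(z)\big(\del_+\cL_--\del_-\cL_+-[\cL_+,\cL_-]\big)=\sum_x\frac{\ell_xF(x)}{z-z_x}\ ,
\end{equation}
so \eqref{lax} is a Lax pair. This is the affine Gaudin structure of \cite{Vic,Lac,BL} with twist function $\varphi$, written in our variables.

The matrix $P^*$ maps the values at the $z_i$ of a rational function with at most simple poles at the $\zeta_a$ to its values at the $w_j$. So $m$ is unchanged by M\"obius transformations of the points. Conversely $m$ determines the cross-ratios
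\begin{equation}
\label{cross}
\chi_{ir,jl}\equiv\frac{m_{il}\,m_{rj}}{m_{ij}\,m_{rl}}=\frac{(w_j-z_i)(w_l-z_r)}{(w_l-z_i)(w_j-z_r)}\ ,
\end{equation}
which fix the points up to such transformations. The family \eqref{cauchy} therefore has $2N-3$ parameters.

\section{Conformal points of the effective action}
\label{s3}

\subsection{Trees and asymmetric cosets}

Write $U_i=\del_+{\sf u}_i{\sf u}_i^{-1}$ and $V_j=\del_-{\sf v}_j{\sf v}_j^{-1}$, and apply \eqref{PW} to every term of \eqref{act2}. The terms $S({\sf u}_i)$ and $S({\sf v}_j^{-1})$ cancel because of \eqref{sums}, leaving
\begin{equation}
S_m=\sum_{i,j}m_{ij}\,S({\sf v}_j^{-1}{\sf u}_i)-\sum_ik_i\,S({\sf v}_i^{-1}g_i^{-1}{\sf u}_i)\ .
\end{equation}
The gauge invariance $(g_i,{\sf u}_i,{\sf v}_i)\mapsto(\omega g_i\omega^{-1},\omega{\sf u}_i,\omega{\sf v}_i)$ is now manifest. Next put
\begin{equation}
g_i=h_i\bar h_i^{-1}\ ,\qquad {\sf u}_i=h_ic_{i+}\ ,\qquad{\sf v}_i=\bar h_ic_{i-}\ ,\qquad C_{i\pm}=\del_\pm c_{i\pm}c_{i\pm}^{-1}\ .
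\end{equation}
This change of variables is local, since $C_{i+}$ and $C_{i-}$ are gauge transforms of $U_i$ and $V_i$. A second use of \eqref{PW} and \eqref{sums} gives, for any $m$,
\begin{equation}
\label{quiver}
S_m=\sum_{i,j}m_{ij}\,I(\gamma_{ij};C_{i+},C_{j-})-\frac1\pi\sum_ik_i\int\dd^2\sigma\,\Tr(C_{i+}C_{i-})\ ,\qquad
\gamma_{ij}=\bar h_j^{-1}h_i\ .
\end{equation}
The $\gamma_{ij}$ are invariant under the original gauge group. The splitting of $g_i$ introduces a new gauge group $G^N$, which acts as $\gamma_{ij}\mapsto\omega_j^{-1}\gamma_{ij}\,\omega_i$.

In general the $\gamma_{ij}$ that appear in \eqref{quiver} are constrained, with one relation for each independent cycle of the graph. Call $m$ a \emph{tree point} if it is non-negative and its non-zero entries form a spanning tree. These are the non-degenerate vertices of the transportation polytope, which is the set of non-negative solutions of \eqref{sums}.

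At a tree point the $2N-1$ fields $\gamma_{ij}$ are independent, and they determine the $h_i,\bar h_j$ up to the original gauge transformation. The weights are integers, since the weight of an edge is the sum of the $\ell_x$ over one side of it. So \eqref{quiver} is the WZW model $\prod G_{m_{ij}}$ with $G^N$ gauged asymmetrically, and \eqref{sums} is its anomaly cancellation condition. Anomaly free gauged WZW models are exact CFTs, and their two chiral sectors are the cosets by the left and the right embedding of the gauge group \cite{Wit,QS}. This gives \eqref{IR}, with central charge
\begin{equation}
c=\sum_{i,j}c(m_{ij})-\sum_ic(k_i)\ ,\qquad c(n)=\frac{2n\dim G}{2n+c_G}\ .
\end{equation}
We do not discuss identifications by the centre of $G$.

\subsection{Examples}

For $N=2$ and $k_1>k_2$ the only tree point is $m_{11}=k_1-k_2$, $m_{12}=m_{21}=k_2$, $m_{22}=0$. It is the IR CFT in \eqref{old}. For $N=3$ and $k_1>k_2>k_3$ one of the tree points is
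\begin{equation}
\label{ex}
m=\begin{pmatrix}k_1-k_2&k_2-k_3&k_3\\ k_2&0&0\\ 0&k_3&0\end{pmatrix}\ .
\end{equation}
Its two sectors are different:
\begin{equation}
\frac{G_{k_1-k_2}\times G_{k_2-k_3}\times G_{k_3}}{G_{k_1}}\qquad{\rm and}\qquad
\frac{G_{k_1-k_2}\times G_{k_2}}{G_{k_1}}\times\frac{G_{k_2-k_3}\times G_{k_3}}{G_{k_2}}\ .
\end{equation}

If $k_i>k_{i+1}+\dots+k_N$ for all $i$, there are at least $((N-1)!)^2$ tree points. To see this, start from a single edge of weight $k_1$. Given a tree for the first $n-1$ levels, choose a row $i$ and a column $\bar j$ in one of $(n-1)^2$ ways. Attach the new column $\bar n$ to $i$ and the new row $n$ to $\bar j$, both with weight $k_n$. Then alternately subtract and add $k_n$ along the path from $i$ to $\bar j$, which restores \eqref{sums}. An edge created at step $n$ always has weight at least $k_n-k_{n+1}-\dots-k_N>0$, and different choices give different trees.

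\section{Renormalization group flows}
\label{s4}

We use the background field method in the form developed in \cite{AH,SS,SSS}. For a function $\phi$ on the nodes let $\av\phi=\sum_x\ell_x\phi(x)$. By \eqref{conn}, the components of $\mathbb A_\pm$ lie in the spaces of functions
\begin{equation}
\cE_+=\{(u,P^*u)\}\ ,\qquad\cE_-=\{(Pv,v)\}\ ,
\end{equation}
where the first entry lists the values on the rows. These spaces are orthogonal for the form $\av{\phi\phi'}$, and both contain the constants. For $m\in\cD$, the form is positive on $\cE_+$ and negative on $\cE_-$ modulo constants. Fix a column node $o$. Choose $e_a\in\cE_+$ and $f_b\in\cE_-$, with $a,b=1,\dots,N-1$, such that
\begin{equation}
\label{basis}
e_a(o)=f_b(o)=0\ ,\qquad\av{e_ae_c}=\delta_{ac}\ ,\qquad\av{f_bf_d}=-\delta_{bd}\ .
\end{equation}
Together they form a basis of the functions with $\phi(o)=\av\phi=0$. A variation of the couplings is determined by its components
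\begin{equation}
\label{comp}
\delta m(e_a,f_b)\equiv\sum_{i,j}\delta m_{ij}\,e_a(i)f_b(\bar j)=-\av{\delta e_a\,f_b}\ .
\end{equation}

Expand $\mathbb A_+=\cA_++\cB_+^ae_a$ and $\mathbb A_-=\cA_-+\cB_-^bf_b$, with repeated indices $a,b,c,d$ summed. At $x=o$, eq.~\eqref{eom} says that $\cA$ is flat. The remaining equations are
\begin{equation}
D_-\cB_+^c=-\av{e_ce_af_b}\,[\cB_+^a,\cB_-^b]\ ,\qquad
D_+\cB_-^d=-\av{e_af_bf_d}\,[\cB_+^a,\cB_-^b]\ ,
\end{equation}
where now $D_\pm=\del_\pm-[\cA_\pm,\cdot\,]$. We impose $\del_+\cA_-+\del_-\cA_+=0$ and take a background with $\cA=0$ and constant commuting $\cB$'s. The fluctuations of $\cA$ obey free equations, so they contribute a background independent factor to the determinant. The operator acting on $(\delta\cB_+,\delta\cB_-)$ is
\begin{equation}
{\cal M}=\begin{pmatrix}\del_-+\Omega_-&X_+\\ X_-&\del_++\Omega_+\end{pmatrix}\ ,\qquad
\begin{aligned}
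(X_+)_{cd}&=\av{e_ae_cf_d}\,{\rm ad}\,\cB_+^a\ ,\\
(X_-)_{dc}&=-\av{e_cf_df_b}\,{\rm ad}\,\cB_-^b\ ,
\end{aligned}
\end{equation}
with $\Omega_\pm$ linear in $\cB_\pm$. In Euclidean momentum space $\del_\pm\to p_\pm=\frac12(p_1\pm ip_2)$. The terms of $\ln\det{\cal M}$ proportional to $p_\pm^{-1}$ and $p_\pm^{-2}$ vanish on angular integration. The logarithmic divergence comes from $-\tr(X_+X_-)/(p_+p_-)$ alone, so that
\begin{equation}
-\cL^{\rm eff}=\cL^{(0)}-\frac12\int^\mu\frac{\dd^2p}{(2\pi)^2}\ln\det{\cal M}
=\cL^{(0)}-\frac{c_G\ln\mu^2}{2\pi}\,K_{ab}\,\Tr(\cB_+^a\cB_-^b)\ ,
\end{equation}
where
\begin{equation}
\label{K}
K_{ab}=\av{e_ae_cf_d}\av{e_cf_df_b}\ .
\end{equation}
By \eqref{act}, changing $m$ at fixed $g_i$ changes $\cL^{(0)}$ by $\frac1\pi\delta m(e_a,f_b)\Tr(\cB_+^a\cB_-^b)$. Cutoff independence then requires
\begin{equation}
\label{betaK}
\dot m(e_a,f_b)=\frac{c_G}2K_{ab}\ ,\qquad \dot m=\frac{\dd m}{\dd t}\ ,\quad t=\ln\mu^2\ .
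\end{equation}
This has the form of the general one-loop results of \cite{SS14,SSS,SV}.

The new step is to perform the sums in \eqref{K}. Introduce the spanning tree polynomial of the complete bipartite graph, and its mixed logarithmic derivatives,
\begin{equation}
\label{Gamma}
Z(m)=\sum_{T}\prod_{(ij)\in T}m_{ij}\ ,\qquad
\Gamma_{ij}=\frac{\del^2}{\del\rho_i\,\del\bar\rho_j}\ln Z\big(e^{\rho_r}m_{rl}\,e^{\bar\rho_l}\big)\Big|_{\rho=\bar\rho=0}\ .
\end{equation}
For non-negative $m$, $\Gamma_{ij}$ is the covariance in \eqref{main}. Its row and column sums vanish, because every spanning tree has the same number of edges. In appendix \ref{app} we prove that $K_{ab}=\Gamma(e_a,f_b)$. Hence
\begin{equation}
\label{beta}
\dot m_{ij}=\frac{c_G}2\,\Gamma_{ij}\ .
\end{equation}

There is also an electrical form of this result. Regard the $m_{ij}$ as conductances. Let $Y_{il,rj}$ be the voltage between $r$ and $\bar j$ when a unit current enters at $i$ and leaves at $\bar l$, and let $R_{ij}=Y_{ij,ij}$. By the matrix-tree theorem $Z$ is the determinant of the reduced Laplacian (see e.g.\ \cite{LP}). Thus $\del\ln Z/\del m_{il}=R_{il}$ and $\del R_{il}/\del m_{rj}=-Y_{il,rj}^2$, which gives
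\begin{equation}
\label{elec}
\Gamma_{ij}=m_{ij}R_{ij}-\sum_{r,l}m_{il}\,m_{rj}\,Y_{il,rj}^2\ .
\end{equation}

\subsection*{Properties of the $\beta$-function}

Equation \eqref{beta} makes sense for $n\times\bar n$ matrices with any positive row sums $k_i$ and column sums $\bar k_j$ of equal total $k$. We will need this generality for an induction in section \ref{s51}.

\begin{enumerate}

\item
\emph{Two rows and two columns.} A spanning tree omits one of the four edges, with probability proportional to its inverse weight. This gives
\begin{equation}
\label{22}
\Gamma_{11}=-\frac{m_{11}m_{12}m_{21}m_{22}}{Z^2}\,\det m\ ,\qquad\det m=k\,m_{11}-k_1\bar k_1\ .
\end{equation}
With \eqref{dict} we obtain
\begin{equation}
\dot\lambda=-\frac{c_G\lambda\,[1-(s_2-3s_1)\lambda]\,[1-(s_1-3s_2)\lambda]\,[1-(s_1-s_2)^2\lambda]}{2k\,[1-(1-8s_1s_2)\lambda]^2}\ ,
\end{equation}
which is the $\beta$-function of \cite{SS}.

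\item
\emph{Leaves and proportional rows.} If a row has a single non-zero entry, that entry factors out of $Z$. The row then does not run, and the rest of the matrix obeys \eqref{beta} on its own.

Suppose next that a set of rows has the form $m_{ij}=\theta_i\hat m_j$, with $\sum\theta_i=1$. Take the Schur complement of the Laplacian with respect to all the row nodes. The rescaled $Z$ in \eqref{Gamma} becomes $\prod_ie^{\rho_i}\kappa_i$, where $\kappa_i=\sum_jm_{ij}e^{\bar\rho_j}$, times the tree polynomial of a network on the columns with conductances
$$
e^{\bar\rho_j+\bar\rho_l}\sum_i e^{\rho_i}\,m_{ij}m_{il}/\kappa_i\ .
$$
The logarithm of the prefactor has no mixed derivative. The proportional rows enter the conductances as a single row $\hat m$, multiplied by $\sum\theta_ie^{\rho_i}$. Hence $\Gamma_{ij}=\theta_i\hat\Gamma_j$, where $\hat\Gamma$ is computed with these rows merged. Proportional rows therefore stay proportional and flow as a single row. Both statements also hold for columns.

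\item
\emph{The UV point.} At $m_{ij}=k_i\bar k_j/k$, merge all rows but one and all columns but one. Linearizing \eqref{22} gives $\Gamma=-\delta m/k$. The perturbations obtained in this way span the tangent space. So all the couplings are relevant, with
\begin{equation}
\label{dimUV}
\Delta=2-\frac{c_G}k\ .
\end{equation}
This agrees at large $k$ with the parafermion weight $1-c_G/(2k+c_G)$.

\item
\emph{Tree points are IR stable.} At a tree point the random tree is deterministic, so $\Gamma=0$. As local coordinates we use the weights $\epsilon_{ij}$ of the pairs that are not edges of the tree, and we linearize \eqref{elec} for such a pair $(ij)$.

Terms of the sum with two non-edges are of second order. So are terms with two edges, because $Y$ vanishes between distinct edges of a tree. For a non-edge $(il)$ and an edge $(rj)$, we have $Y_{il,rj}=\pm1/m_{rj}$ if the edge lies on the path from $i$ to $\bar l$, and zero otherwise. If $l\neq j$, such a path is longer than the one from $i$ to $\bar j$. The same holds with rows and columns exchanged.

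The stability matrix is therefore triangular when the pairs are ordered by path length. Its diagonal entry is $R_{ij}$, which is the sum of $1/m_e$ along the path, minus the contributions of the first and last edges. The dimensions are
\begin{equation}
\label{dimIR}
\boxed{\ \Delta_{ij}=2+c_G\sum_{e}\frac1{m_e}\ }
\end{equation}
where $e$ runs over the interior edges of the path from $i$ to $\bar j$. This path has at least three edges, so every $\Delta_{ij}$ exceeds $2$. For example, \eqref{ex} has the dimensions $2+c_G/(k_1-k_2)$ and $2+c_G/(k_2-k_3)$, each twice.

\item
\emph{Positivity and convergence.} If $m\geqslant0$ and $m_{ij}=0$, then \eqref{elec} gives $\Gamma_{ij}\leqslant0$. The flow towards the IR therefore never points out of the transportation polytope, and all flows from \eqref{UV} stay inside it.

As is known for such models \cite{SV,SSSc}, the flow is a gradient flow. Indeed, write $H_{ab}=\delta m(e_a,f_b)$. By \eqref{comp}, $\delta e_a=H_{ab}f_b$ and $\delta f_b=H_{ab}e_a$ up to rotations of the bases, and so
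\begin{equation}
\delta\Big(\sum\av{e_ae_cf_b}^2-\frac13\sum\av{e_ae_be_c}^2\Big)=4H_{ab}K_{ab}\ .
\end{equation}
The function on the left and the metric $H_{ab}H_{ab}$ are real analytic on $\cD$. A trajectory of an analytic gradient flow that has an accumulation point converges to it \cite{Loj}. Since the polytope is compact, a flow from \eqref{UV} either converges to a fixed point in $\cD$, or has $Z\to0$. In the second case the graph disconnects. For $N=2$ this is the strong coupling limit $\lambda\to1$.

\item
\emph{Other fixed points.} Take equal levels and $P=1-(1-\nu)Q$, where $Q_{ij}=\delta_{ij}-1/N$. Then
$$
k_1Y_{il,rj}=\frac1N+\frac{Q_{ir}+Q_{lj}-\nu(Q_{ij}+Q_{rl})}{1-\nu^2}\ ,
$$
and \eqref{elec} gives
\begin{equation}
\dot\nu=-\frac{c_G}{2k}\,\frac{\nu\,(\nu^2+N\nu+1)}{(1+\nu)^2}\ .
\end{equation}
This matches eq.~(3.9) of \cite{SSS} with $c_{G/H}=c_G(N-2)/N$, which is a check for every $N$. For $N\geqslant3$ there is a zero at $\nu=(\sqrt{N^2-4}-N)/2$, inside the polytope. So the UV point and the trees are not the only fixed points.

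\end{enumerate}

\section{Flows between the CFTs}
\label{s5}

With several couplings, the stability of a fixed point does not imply that it can be reached from a given UV theory. We now prove that it can for the tree points, and then solve the integrable flows.

\subsection{Every tree is reached}
\label{s51}

Let $T$ be a tree point of the $n\times\bar n$ problem, with $n,\bar n\geqslant2$. Let ${\cal U}$ be the set of points that tend to $k_i\bar k_j/k$ in the UV, and ${\cal V}$ the set of points that tend to $T$ in the IR. Both sets are invariant, and both are open by \eqref{dimUV} and \eqref{dimIR}. We show by induction on $n+\bar n$ that they intersect.

The tree has a leaf. After relabelling, and transposing if necessary, we may assume that it is row $1$ and is attached to column $\bar1$. That column has a further edge, so $k'\equiv\bar k_1-k_1>0$.

Start at the UV point, and merge rows $2,\dots,n$ and columns $\bar 2,\dots,\bar n$. By \eqref{22} there is a trajectory along which $m_{11}$ grows, towards the IR, from $k_1\bar k_1/k$ to $k_1$. Call its endpoint $q$. The graph of $q$ is connected, so $q\in\cD$, and row $1$ is a leaf of it. The other rows form the UV point of the $(n-1)\times\bar n$ problem in which $\bar k_1$ is replaced by $k'$. If $n=2$, then $q=T$ and we are done. Otherwise, property 2 and the induction hypothesis give a trajectory from $q$ to $T$, inside the face on which row $1$ is a leaf.

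It remains to join these two trajectories, for which we linearize at $q$. Along the face, property 3 gives $\Gamma=-\delta m/(k-k_1)$. The transverse coordinates are $\epsilon_l=m_{1l}$, with $l\geqslant2$. At $q$, a unit current from $1$ to $\bar l$ produces the potentials
$$
\phi(1)=\frac1{k_1}+\frac1{k'}\ ,\qquad\phi(\bar1)=\frac1{k'}\ ,\qquad\phi(\bar l)=-\frac1{\bar k_l}\ ,
$$
and zero at all other nodes. Substituting into \eqref{elec} we find, to first order,
\begin{equation}
\Gamma_{1l}=\epsilon_l\Big(\frac1{k_1}+\frac1{k'}+\frac1{\bar k_l}\Big)-\frac{\epsilon_l}{k_1}-\frac{\epsilon_l}{\bar k_l}=\frac{\epsilon_l}{k'}\ .
\end{equation}
Thus $q$ is a hyperbolic saddle. By the Hartman--Grobman theorem there are continuous local coordinates in which the flow towards the IR is
$$
(X,X')\mapsto\big(e^{-\tau/k'}X,\ e^{\tau/(k-k_1)}X'\big)\ ,\qquad\tau=-c_G\,t/2\ .
$$
The two trajectories provide points $(X_0,0)\in{\cal U}$ and $(0,X_0')\in{\cal V}$. For large $\tau$, the point $(X_0,e^{-\tau/(k-k_1)}X_0')$ lies in the open set ${\cal U}$. It flows to $(e^{-\tau/k'}X_0,X_0')$, which lies in the open set ${\cal V}$. This completes the induction.

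Hence each CFT \eqref{IR} is the IR limit of a non-empty open set of flows from \eqref{UV}. Each of these flows stays in a compact subset of $\cD$, away from the strong coupling locus $Z=0$.

\subsection{The integrable flows}

We label the rows and the columns independently, so that
\begin{equation}
z_1<\dots<z_N<w_N<\dots<w_1\ .
\end{equation}
The row sums $k_i$ and the column sums $\bar k_j$ are then two arbitrary orderings of the levels. Put $L_a=k_1+\dots+k_a$ and $\bar L_b=\bar k_1+\dots+\bar k_b$, and assume that
\begin{equation}
\label{generic}
L_a\neq\bar L_b\ ,\qquad a,b=1,\dots,N-1\ .
\end{equation}

To evaluate \eqref{betaK}, send the point $z_o$ to infinity by a M\"obius transformation. Take
$$
e_a(x)=\frac{n_a}{z_x-\zeta_a}\ ,\qquad f_b(x)=\frac{\bar n_b}{z_x-\eta_b}\ ,\qquad
n_a^{-2}=-\varphi'(\zeta_a)\ ,\quad\bar n_b^{-2}=\varphi'(\eta_b)\ .
$$
Since $\sum_x\ell_x/(z_x-\zeta)=0$ at every zero $\zeta$ of $\varphi$, partial fractions show that the bracket of a product of distinct basis functions vanishes. So \eqref{basis} holds. The only non-zero brackets in \eqref{K} are $\av{e_a^2f_b}=\bar n_b/(\zeta_a-\eta_b)$ and $\av{e_af_b^2}=n_a/(\zeta_a-\eta_b)$. With no summation over $a$ and $b$, we get
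\begin{equation}
K_{ab}=\frac{n_a\bar n_b}{(\zeta_a-\eta_b)^2}\ .
\end{equation}
On the other hand, if we move the points $z_x$, then \eqref{comp} gives
\begin{equation}
\label{var}
\delta m(e_a,f_b)=n_a\bar n_b\sum_{x\neq o}\frac{\ell_x(\delta z_x-\delta\zeta_a)}{(z_x-\zeta_a)^2(z_x-\eta_b)}
=K_{ab}\,\delta\big[W(\eta_b)-W(\zeta_a)\big]\ ,
\end{equation}
where $W(z)=\sum_x\ell_x\ln(z-z_x)$. In the last step we used partial fractions again. The double pole term drops out because $\delta[\varphi(\zeta_a)]=0$. All $(N-1)^2$ equations \eqref{betaK} are therefore solved by
\begin{equation}
\label{period}
W(\eta_b)-W(\zeta_a)=\frac{c_G}2\,t+\text{constant}\ .
\end{equation}
This is, for our models, the period rule proposed by Costello \cite{Der,LW,LLW}. We now use it to follow the flow globally.

The function $W$ is a Schwarz--Christoffel map from the upper half plane onto a horizontal strip of width $\pi k$ with $2N-2$ slits. The slit at depth $\pi L_a$ runs from $-\infty$ to $W(\zeta_a)$, and it is the image of $(z_a,z_{a+1})$. The slit at depth $\pi\bar L_b$ runs from $W(\eta_b)$ to $+\infty$, and it is the image of $(w_{b+1},w_b)$. By \eqref{period}, the RG flow slides the two sets of slits rigidly towards and then past each other.

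Because of \eqref{generic} the slits never meet, so the domain is simply connected for all $t$. Its Riemann map then defines points $z_x(t)$, unique up to M\"obius transformations. They depend smoothly on $t$, since by \eqref{var} and \eqref{cross} the $2N-3$ relative positions of the tips are local coordinates on the family. Thus the family \eqref{cauchy} is preserved, and its flows exist for all $t\in\mathbb R$.

To find their limits we use extremal distance, which is a conformal invariant \cite{Ahl}. For $i<r$ and $j<l$, the extremal distance between the boundary arcs $[z_i,z_r]$ and $[w_l,w_j]$ increases from $0$ to $\infty$ as $\chi_{ir,jl}$ increases from $0$ to $1$.

As $t\to+\infty$, every curve joining these arcs crosses a slit-free rectangle of fixed width and diverging length. So all $\chi\to1$, and $m$ tends to the rank one matrix $k_i\bar k_j/k$. The flow starts at \eqref{UV}.

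For $t\to-\infty$, define
$$
M_{ab}=\sum_{i\leqslant a,\ l>b}m_{il}\ ,\qquad M'_{ab}=\sum_{r>a,\ j\leqslant b}m_{rj}\ ,\qquad\text{so that}\quad M_{ab}-M'_{ab}=L_a-\bar L_b\ .
$$
Suppose that $L_a<\bar L_b$ and that no slit lies at an intermediate depth. The two slits bound a rectangle of fixed width and diverging length, so their extremal distance tends to zero. Hence $\chi_{ir,jl}\to0$ whenever $i\leqslant a<r$ and $j\leqslant b<l$. As $m$ is bounded, \eqref{cross} gives $M_{ab}M'_{ab}\to0$. Since $M'_{ab}\geqslant\bar L_b-L_a>0$, it follows that $M_{ab}\to0$.

For any other pair with $L_a<\bar L_b$, there is a neighbouring pair with $L_a\leqslant L_{a'}<\bar L_{b'}\leqslant\bar L_b$, and then $M_{ab}\leqslant M_{a'b'}\to0$. In the same way $M'_{ab}\to0$ when $L_a>\bar L_b$. We conclude that $\sum_{i\leqslant a,\,j\leqslant b}m_{ij}\to\min(L_a,\bar L_b)$. With $L_0=\bar L_0=0$, this means that
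\begin{equation}
\label{NW}
\boxed{\ m_{ij}^{\rm IR}=\text{length of }\ [L_{i-1},L_i]\cap[\bar L_{j-1},\bar L_j]\ }
\end{equation}

In words, one cuts an interval of length $k$ according to both orderings of the levels, and the $2N-1$ pieces are the levels of the IR CFT. This is the north-west corner rule of transportation theory. Consecutive pieces share a row or a column, so \eqref{NW} is a tree point. Every pair of orderings obeying \eqref{generic} thus gives a $(2N-4)$-parameter family of classically integrable trajectories from \eqref{UV} to a CFT of the form \eqref{IR}. The orderings $(k_1,k_2)$ and $(k_2,k_1)$ give \eqref{old}. The orderings $(k_2,k_1,k_3)$ and $(k_1,k_3,k_2)$ give \eqref{ex}.

\section{Outlook}

We have extended the flow \eqref{old} to the diagonal coset with any number of factors and with all parafermion couplings switched on. The $\beta$-function is the spanning tree covariance \eqref{main}, and the flow towards the IR preserves the transportation polytope. Every non-degenerate vertex of this polytope is an exact CFT \eqref{IR}. It is stable, with dimensions \eqref{dimIR}, and it is reached from the diagonal coset. The integrable flows select the vertices \eqref{NW}.

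Some questions remain open. We have not classified all the zeros of \eqref{main}, and we have not shown that the trees are the only stable ones. Flows along which the graph disconnects become strongly coupled and need other methods. The CFTs \eqref{IR} exist at finite levels, whereas we established the flows at leading order in $1/k$. A thermodynamic Bethe ansatz for \eqref{NW}, extending \cite{Zam,Rav}, would test them beyond that order. It would also be interesting to see whether the two-loop term, known for $N=2$ \cite{HLS}, can be written in terms of the same random tree.

\appendix

\section{The spanning tree identity}
\label{app}

Here we prove that $K_{ab}=\Gamma(e_a,f_b)$. Both sides are analytic on the convex domain $\cD$, so we may assume that all $m_{ij}>0$.

Give the functions on the edges the inner product $(\xi,\xi')=\sum m_{ij}\xi_{ij}\xi'_{ij}$. Let ${\cal R}$ be the subspace of functions of the row only, and ${\cal C}$ that of functions of the column only. Let $\Pi$ be the orthogonal projection on ${\cal R}+{\cal C}$. Note that $P^*:{\cal R}\to{\cal C}$ and $P:{\cal C}\to{\cal R}$ are orthogonal projections.

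By the matrix-tree theorem, $Z$ is the Gram determinant of an $m$-independent basis of ${\cal R}+{\cal C}$. Let $u\in{\cal R}$ and $v\in{\cal C}$ act by multiplication. Differentiating the logarithm of the determinant twice gives
\begin{equation}
\label{trace}
\Gamma(u,v)\equiv\sum_{i,j}\Gamma_{ij}u_iv_j=\tr_{{\cal R}+{\cal C}}\big[\Pi\,u\,(1-\Pi)\,v\big]\ .
\end{equation}

Write $e_a=(u_a,P^*u_a)$ and $f_b=(Pv_b,v_b)$, and define the edge functions
$$
\hat u_a=u_a-P^*u_a\perp{\cal C}\ ,\qquad\hat v_b=v_b-Pv_b\perp{\cal R}\ .
$$
The normalization \eqref{basis} reads $(u_a,\hat u_c)=\delta_{ac}$ and $(v_b,\hat v_d)=\delta_{bd}$. Let $\varepsilon(\xi)$ be the $m$-weighted average of $\xi$ over the column $o$. Then $e_a(o)=f_b(o)=0$ reads $\varepsilon(u_a)=\varepsilon(v_b)=0$. Since $\varepsilon$ is the inner product with an element of ${\cal C}$, we have found the basis of ${\cal R}+{\cal C}$ dual to $\{u_a,v_b,1\}$. Therefore
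\begin{equation}
\label{proj}
\Pi\xi=(\xi,\hat u_c)\,u_c+(\xi,\hat v_d)\,v_d+\varepsilon(\xi)\ .
\end{equation}
The operator in \eqref{trace} annihilates ${\cal C}$, so only the basis elements $u_c$ contribute to the trace. Moreover $\varepsilon(vu_c)=v(o)\,\varepsilon(u_c)=0$. Using \eqref{proj} we get
\begin{equation}
\label{three}
\Gamma(u,v)=(uvu_c,\hat u_c)-(uu_d,\hat u_c)(vu_c,\hat u_d)-(uv_d,\hat u_c)(vu_c,\hat v_d)\ .
\end{equation}
The function $uu_d$ lies in ${\cal R}$, so \eqref{proj} gives $(uu_d,\hat u_c)\,u_c=uu_d-\varepsilon(uu_d)$. The constant does not contribute to the second term of \eqref{three}, because $(v,\hat u_d)=0$. That term is then $-(uvu_d,\hat u_d)$, and it cancels the first. Finally, the definition of the bracket gives
\begin{equation}
\av{e_ae_cf_d}=(u_av_d,\hat u_c)\ ,\qquad\av{e_cf_df_b}=-(v_bu_c,\hat v_d)\ .
\end{equation}
For $u=u_a$ and $v=v_b$ the last term of \eqref{three} is therefore $K_{ab}$, as claimed.

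\end{document}
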